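\documentclass[a4paper,USenglish,cleveref]{lipics-v2021}
\nolinenumbers
\hideLIPIcs
\usepackage{mathtools}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\title{Additive Error vs Running Time in Graph Diameter, Distance Oracles, and Pseudoperipheral Vertices}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Additive Error vs Running Time}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Shortest paths}
\keywords{Diameter, additive approximation, distance oracles, breadth-first search}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\tilde{O}}
\newcommand{\ecc}{\mathbf{ecc}}

\begin{document}

\maketitle

\begin{abstract}
We show that, for every fixed $0<\eps\le 2/5$, the diameter, radius, and all eccentricities of a sparse unweighted undirected graph can be approximated with additive error $n^\eps$ in $\Ot(n^{2-2\eps})$ time. Chechik, Larkin, Roditty, Schoenebeck, Tarjan, and Vassilevska Williams (SODA 2014) left the exponent of this problem between $2-2\eps$, conditionally, and $2-\eps$. Our algorithm closes the gap in the stated range: any smaller exponent would give a truly subquadratic algorithm for the exact diameter of sparse graphs. For all larger $\eps<1$ we still improve on $2-\eps$, and come within $1/8$ of the lower bound. In directed graphs, by contrast, we show that $2-\eps$ is optimal under the All-Nodes $k$-Cycle Hypothesis. Our algorithms cut the graph at narrow breadth-first layers and use no matrix multiplication. They also construct distance oracles with additive error $n^\eps$ and constant query time, and they find a pseudoperipheral vertex of an $m$-edge graph in $\Ot(mn^{1/3})$ time.
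\end{abstract}

\section{Introduction}

A connected $n$-vertex graph can be covered by $O(n/k)$ balls of radius $k$. Up to an additive error of $O(k)$, all of its distances are therefore described by a table with $O(n^2/k^2)$ entries. The obvious way to fill in this table is to run a breadth-first search (BFS) from the center of each ball. Even in a sparse graph, this takes time proportional to $k$ per entry. In this paper, we show that polylogarithmic time per entry is enough in sparse graphs, for $k$ as large as $n^{2/5}$. This gives conditionally optimal algorithms for additive approximation of the diameter.

Our main tool is a \emph{skeleton}, a weighted graph on about $n/k$ vertices, taken from narrow BFS layers, whose edges have length at most about $k$. All distances in a skeleton can be approximated in time nearly quadratic in its number of vertices. The difficulty is to build the skeleton quickly, without letting errors accumulate along paths that are much longer than $k$. We do this by recursing on clusters of small diameter, giving each cluster a share of the error proportional to its size. Below we discuss earlier work on three problems, and state what we prove for each.

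\paragraph*{Graph Diameter}

The \emph{eccentricity} $\ecc(v)$ of a vertex is its largest distance to another vertex. The \emph{diameter} and \emph{radius} are the largest and smallest eccentricities. For a graph with $n$ vertices and $m$ edges, all of these can be found in $O(mn)$ time, and we know of no exact algorithm for the diameter with running time $O(m^{2-\delta})$ for a constant $\delta>0$. There is a large literature on faster algorithms whose error is a constant fraction of the diameter, and on their limits~\cite{ACIM,RV,CLRSTV,CGR,BRSVW,DLV,KRQV}.

Much less is known about additive error. An \emph{additive $k$-approximation} of a number $D$ is a number in $[D-k,D]$. Chechik et al.~\cite{CLRSTV} observed that a simple algorithm gives an additive $n^\eps$-approximation of the diameter in $\Ot(mn^{1-\eps})$ time, and that nothing better was known.\footnote{The notation $\Ot$ hides factors polylogarithmic in the size of the input. A graph is \emph{sparse} if $m=\Ot(n)$.} It suffices to search from $\Ot(n^{1-\eps})$ random vertices, and this also works in directed graphs. They showed as well that an exponent below $2-2\eps$ in sparse graphs would contradict the Strong Exponential Time Hypothesis (SETH). We are not aware of a later improvement to either bound. We obtain the following, for fixed $0<\eps<1$:
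\begin{itemize}
\item In a sparse undirected graph, additive $n^\eps$-approximations of the diameter, the radius, and all eccentricities can be found with high probability in $\Ot(n^{g(\eps)})$ time, where
\begin{equation}\label{eq:g}
g(\eps)=\max\left\{2-2\eps,\ \frac{6-3\eps}{4},\ \frac{5-\eps}{4}\right\}.
\end{equation}
We have $g(\eps)<2-\eps$ for every $\eps$, and $g(\eps)=2-2\eps$ for $\eps\le 2/5$. For $\eps\le 1/3$ the algorithm is deterministic. For example, error $n^{2/5}$ takes $\Ot(n^{6/5})$ time in place of $\Ot(n^{8/5})$.
\item In sparse directed graphs, the exponent $2-\eps$ cannot be improved unless the All-Nodes $k$-Cycle Hypothesis of Abboud, Dalirrooyfard, Li, and Vassilevska Williams~\cite{ADLV} fails.
\end{itemize}

A recent preprint~\cite{ETH} announces a refutation of the Exponential Time Hypothesis, and hence of SETH. We therefore state lower bounds as reductions, which hold whatever the status of these hypotheses. In this form, the undirected lower bound says that an exponent below $2-2\eps$ gives an $O(m^{2-\delta})$-time algorithm for the exact diameter. We do not determine the optimal undirected exponent for $\eps>2/5$. In that range $g(\eps)$ exceeds $\max\{2-2\eps,1\}$ by at most $1/8$.

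\paragraph*{Distance Oracles}

Our algorithms approximate all distances, not only the extreme ones. For unweighted undirected graphs, the closest earlier results are these:
\begin{itemize}
\item Dor, Halperin, and Zwick~\cite{DHZ} approximate all distances with additive error $O(\log n)$ in $\Ot(n^2)$ time, and Cohen and Zwick~\cite{CZ} extend their method to weighted graphs. Recent improvements~\cite{SY,JKSV} concern constant error and superquadratic time.
\item Near-additive approximations, such as those of~\cite{EGN}, have error $\gamma d+\beta$ at distance $d$. The error thus grows with the distance.
\end{itemize}
We construct an oracle with additive error $n^\eps$, constant query time, and size $\Ot(n+n^{2-2\eps})$. For sparse graphs this takes $\Ot(n^{g(\eps)})$ time, which is nearly linear in the size of the oracle when $\eps\le 2/5$. For graphs of any density it takes $\Ot(n^{2-2\eps}+mn^{(1-\eps)/2})$ time deterministically, or $\Ot(m+n^{2-\eps})$ time with randomization.

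We use several known techniques. These are ball growing~\cite{Awe}, sparse covers~\cite{AP,Coh}, the replacement of a graph by a smaller one whose vertices hit long shortest paths~\cite{UY}, and the algorithm of~\cite{DHZ,CZ}. Treating small clusters exactly, and large clusters by sampling, is an idea from the additive spanners and emulators of Bodwin and Vassilevska Williams~\cite{BV}. Recursion on clusters appears in later work on the same objects~\cite{TZ,Hop}. The goal of those papers is to minimize the number of edges. Our contribution is to arrange these ideas so that the time to construct the skeleton, and then to compute all of its distances, is about the size of the final table.

\paragraph*{Pseudoperipheral Vertices}

A vertex $u$ is \emph{pseudoperipheral} if some vertex $v$ satisfies $d(u,v)=\ecc(u)=\ecc(v)$. Such vertices serve as starting points for reordering sparse matrices, and are usually found by the repeated searches of George and Liu~\cite{GL}. Pachl~\cite{Pac} showed that this method can take $\Omega(m\sqrt n)$ time, and gave another that takes $O(m\sqrt n)$ time. We reduce the bound to $\Ot(mn^{1/3})$, deterministically.

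\section{Preliminaries}

Unless we say otherwise, graphs are simple, connected, unweighted, and undirected, with at least two vertices. We write $d_H$ for distance in a graph $H$, and $d$ for distance in $G=(V,E)$. Let $n_0$ be the number of vertices of the original input and let $L=\lceil\log_2 n_0\rceil$. These two values stay fixed in recursive calls, and $\Ot$ hides powers of $L$. \emph{With high probability} means with probability $1-O(n_0^{-2})$.

\begin{definition}[Distance Table]
A \emph{distance table with error $k$} for $G$ consists of a set $Z\subseteq V$, a map $\pi$ from $V$ onto $Z$, and an integer matrix $T$ with rows and columns indexed by $Z$, such that
\[
d(u,v)\le T[\pi(u),\pi(v)]\le d(u,v)+k\qquad\text{for all }u,v\in V.
\]
\end{definition}

\begin{definition}[Skeleton]
A \emph{$(W,e)$-skeleton} of $G$, for an integer $W$, is a graph $K$ on a set $Z\subseteq V$, with edge lengths in $\{1,\dots,W\}$, such that every vertex of $G$ is within distance $W$ of $Z$, and
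\[
d(x,y)\le d_K(x,y)\le d(x,y)+e\qquad\text{for all }x,y\in Z.
\]
\end{definition}

We store a skeleton as a matrix. If an edge is added more than once, we keep its smallest length.

\subsection*{Basic Facts About Skeletons and BFS Layers}

The following lemmas are standard in substance. We include proofs because we need them in these exact forms. All four are deterministic.

\paragraph*{Skeletons}

The first lemma is the algorithm of Dor, Halperin, and Zwick~\cite{DHZ}, run on a weighted graph as in~\cite{CZ}. It uses the following fact~\cite{ACIM}: given a $\nu$-vertex graph and an integer $s\ge1$, one can find in $\Ot(\nu^2)$ time a set of $O((\nu/s)\log\nu)$ vertices that contains a neighbor of every vertex of degree at least $s$.

\begin{lemma}\label{lem:table}
From a $(W,e)$-skeleton $K$ on $Z$, we can compute a distance table for $G$ with $|Z|$ rows and error $e+(2L+4)W$, in $O(m)+\Ot(|Z|^2)$ time.
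\end{lemma}
\begin{proof}
Let $\nu=|Z|$, $\ell=\lceil\log_2\nu\rceil\le L$, and $s_i=\nu/2^i$. Degrees in this proof refer to $K$. For $1\le i\le\ell$, find a set $D_i$ of size $O(2^iL)$ that contains a neighbor of every vertex of degree at least $s_i$, and select one edge from each such vertex to $D_i$. Let $E^*$ be the set of all selected edges, and put $D_{\ell+1}=Z$. For $1\le i\le\ell+1$, let $E_i$ be the set of edges with an endpoint of degree less than $s_{i-1}$. Then $|E^*|\le\nu L$ and $|E_i|\le\nu s_{i-1}$.

We maintain symmetric estimates $\delta(x,y)$, initially $0$ for $x=y$ and $\infty$ otherwise. In round $i=1,\dots,\ell+1$, we run Dijkstra's algorithm from each $x\in D_i$. The search uses $E_i\cup E^*$ and an edge of length $\delta(x,y)$ from $x$ to each other vertex $y$. The distances found become the new estimates. Each round takes $\Ot(2^i(\nu s_{i-1}+\nu))=\Ot(\nu^2)$ time. Estimates never increase and never fall below $d_K$.

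We claim that after round $i$ we have $\delta(x,y)\le d_K(x,y)+2(i-1)W$ for all $x\in D_i$ and $y\in Z$. Take a shortest path from $x$ to $y$ in $K$. If it has no vertex of degree at least $s_{i-1}$, which is always so for $i=1$, then it lies in $E_i$. Otherwise, let $w$ be the last such vertex, and let $wp\in E^*$ with $p\in D_{i-1}$. The part of the path after $w$ lies in $E_i$. By induction,
\[
\delta(x,y)\le\bigl(d_K(x,p)+2(i-2)W\bigr)+W+d_K(w,y)\le d_K(x,y)+2(i-1)W,
\]
as claimed.

Finally, use one BFS from $Z$ to find a nearest vertex $\pi(u)\in Z$ for each $u\in V$, and set $T[x,y]=\delta(x,y)+2W$. Since $|d(u,v)-d(\pi(u),\pi(v))|\le2W$, this table has the stated error.
\end{proof}

\paragraph*{BFS Layers}

The vertices of our skeletons come from layers that are narrow compared with the balls they enclose, as in~\cite{Awe}.

\begin{lemma}\label{lem:ports}
Let $r\ge1$ and $R=\lfloor2rL\rfloor+2$. In $O(m)$ time we can find a nonempty set $Z$ of at most $\max\{1,n/r\}$ vertices, such that every shortest path of $G$ that avoids $Z$ has length at most $R-2$.
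\end{lemma}
\begin{proof}
Repeat the following until no vertex remains. Run a BFS from any vertex of the remaining graph, and let $B_i$ be the ball of radius $i$ in that graph. Stop at the first $i\ge0$ for which $|B_{i+1}|\le(1+1/r)|B_i|$. Add the layer $B_{i+1}\setminus B_i$ to $Z$, call $B_i$ a \emph{core}, and delete $B_{i+1}$. Each adjacency list is scanned at most once. The cores are disjoint, so $|Z|\le n/r$. If $Z$ is empty at the end, add any vertex to it.

By the choice of $i$, we have $n\ge|B_i|\ge(1+1/r)^i\ge2^{i/r}$, so $i\le rL$. No edge joins two different cores. A path avoiding $Z$ therefore lies in one core, and its ends are at distance at most $2rL$.
\end{proof}

We call the vertices of $Z$ \emph{ports}. By \cref{lem:ports}, every vertex is within distance $R$ of a port, and consecutive ports on any shortest path are at most $R$ apart. Both statements remain true if more ports are added. They let us record an entire BFS using only short edges.

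\begin{lemma}\label{lem:hub}
Let $H$ be a connected spanning subgraph of $G$, let $Z$ contain the ports that \cref{lem:ports} gives for $H$, and let $p\in Z$. In $O(|E(H)|)$ time we can find a weighted tree on $Z$ in which the distance from $p$ to each $z\in Z$ is $d_H(p,z)$, and each edge $xy$ has length between $d(x,y)$ and $R$.
\end{lemma}
\begin{proof}
Compute a BFS tree of $H$ rooted at $p$. Join each $z\in Z\setminus\{p\}$ to its nearest proper ancestor in $Z$, by an edge whose length is their distance in the BFS tree. These two vertices are consecutive ports on a shortest path of $H$.
\end{proof}

When we add this tree to a skeleton, we say that we \emph{make $p$ a hub in $H$}. Our last lemma gives a sparse cover, in the style of~\cite{AP,Coh}.

\begin{lemma}\label{lem:cover}
Given $Z\subseteq V$ and an integer $R\ge1$, in $O(m)$ time we can find \emph{clusters} $C_1,C_2,\ldots\subseteq V$ with the following properties.
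\begin{enumerate}
\item Each induced graph $G[C_i]$ is connected and has radius at most $7LR$.
\item Every path of length at most $R$ lies in some cluster.
\item If $G[C_i]$ has $n_i$ vertices and $m_i$ edges, and $z_i=|C_i\cap Z|$, then $\sum n_i\le2n$, $\sum m_i\le2m$, and $\sum z_i\le2|Z|$.
\end{enumerate}
\end{lemma}
\begin{proof}
We measure a vertex set in three ways: by its size, by the sum of its degrees in $G$, and by its number of vertices in $Z$. Again we repeatedly grow balls $B_i$ around a vertex of the remaining graph. Stop at the first $t\ge0$ for which each measure of $B_{(t+1)R}$ is at most twice the same measure of $B_{tR}$. Output $B_{(t+1)R}$ as a cluster, and delete only $B_{tR}$.

Each measure $\mu$ is an integer with $1\le1+\mu\le n^2$. Each value of $t$ that fails the test at least doubles $1+\mu$ for one of the measures. Thus $t\le6L$, which gives the first property. For the second, consider the first step that deletes a vertex of the path. The whole path is present at the start of this step and meets $B_{tR}$, so it lies in $B_{(t+1)R}$. The third property holds because the deleted sets are disjoint. For the same reason, the degree sums of the clusters total at most $4m$, and this bounds the running time.
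\end{proof}

\section{Hard Graphs for Additive Approximation}\label{sec:lower}

In this section, we give the reductions against which our running times should be compared. The first is the lower bound of Chechik et al.~\cite{CLRSTV}, which we restate as a reduction from the exact problem.

\begin{theorem}[Lower bound for undirected graphs]\label{thm:lower}
Fix $0<\eps<1$ and $\alpha\ge1$. Suppose that an additive $n^\eps$-approximation of the diameter of a graph with $O(n)$ edges can be found in $O(n^\alpha)$ time. Then the exact diameter of an $M$-edge graph can be found in $O(M^{\alpha/(1-\eps)})$ time.
\end{theorem}
\begin{proof}
Let the given graph have diameter $D$, and put $h=\lfloor(4M)^{\eps/(1-\eps)}\rfloor+1$. Attach a pendant edge to each vertex, and then replace every edge by a path of length $h$. The new graph has $n\le4Mh$ vertices and $O(n)$ edges. Each of its vertices is within distance $h$ of an original vertex, so its diameter is at most $h(D+2)$. The ends of two pendant paths attain this value. Since $n^\eps\le(4Mh)^\eps<h$, the approximation determines $D$.
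\end{proof}

For directed graphs we can prove more. An instance of \emph{All-Nodes $\ell$-Cycle} is a digraph with vertex classes $V_1,\dots,V_\ell$, in which every arc goes from one class to the next, cyclically. The question is whether every vertex of $V_1$ lies on a cycle of length $\ell$. The hypothesis of~\cite{ADLV} is that there is no $\delta>0$ for which this can be decided on sparse digraphs in $O(n^{2-\delta})$ time for all $\ell\ge3$.

\begin{theorem}[Lower bound for directed graphs]\label{thm:directed}
Fix $0<\eps<1$ and $\alpha\ge1$. Suppose that an additive $n^\eps$-approximation of the diameter of a strongly connected unweighted digraph with $O(n)$ arcs can be found in $O(n^\alpha)$ time. Then, for every fixed $\ell\ge3$, an instance of All-Nodes $\ell$-Cycle with a total of $M$ vertices and arcs can be solved in $\Ot(M^{\alpha+\eps})$ time.
\end{theorem}
\begin{proof}
Split each $v\in V_1$ into a source $s_v$, which keeps its outgoing arcs, and a sink $t_v$, which keeps its incoming arcs. Then $v$ lies on an $\ell$-cycle if and only if $s_v$ can reach $t_v$, and in that case their distance is $\ell$. Let $h=\lceil M^\eps\log_2M\rceil$, and partition $V_1$ into at most $h$ groups of size at most $\lceil M/h\rceil$. We test each group $I$ with one diameter computation.

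\textbf{Construction:}
Start with the split digraph and $M$ extra isolated vertices, and add the following.
\begin{enumerate}
\item For each $v\in I$, add a path of length $h$ from a new vertex $a_v$ to $s_v$, and a path of length $h$ from $t_v$ to a new vertex $b_v$. Let $A$ and $B$ be the sets of new vertices on paths of the first and second kinds.
\item Give the members of $I$ distinct binary labels of $\lceil\log_2M\rceil$ bits. For each position and each bit value, add a vertex. It has an arc from $s_v$ if the label of $v\in I$ has that value in that position, and an arc to $t_v$ if it does not. Now $s_v$ reaches $t_u$ in two steps for all distinct $u,v\in I$, and there is no new path from $s_v$ to $t_v$.
\item Add a path $c_0c_1\cdots c_h$. Add an arc to $c_0$ from every other vertex outside $A$, and an arc from $c_h$ to every other vertex outside $B$.
\end{enumerate}
The result has $n=\Theta(M)$ vertices and $O(M)$ arcs.

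\textbf{Diameter:}
If $x\notin A$ and $y\notin B$, then $d(x,y)\le h+2$. Each vertex of $A$ reaches some $s_v$ within $h$ steps, and each vertex of $B$ is reached from some $t_u$ within $h$ steps. So the digraph is strongly connected, and $d(x,y)\le2h+2$ unless $(x,y)\in A\times B$. If every member of $I$ lies on an $\ell$-cycle, then $d(s_v,t_u)\le\ell$ for all $u,v\in I$, and the diameter is at most $2h+\ell$.

Suppose instead that some $v\in I$ lies on no $\ell$-cycle. Vertices of $A$ have outdegree one and vertices of $B$ have indegree one, so $d(a_v,b_v)=2h+d(s_v,t_v)$. Every path from $s_v$ to $t_v$ visits $\{c_0,\dots,c_h\}$. It can enter this set only at $c_0$ and leave it only at $c_h$, and it needs $h$ steps in between. Thus the diameter is at least $3h+2$.

For large $M$ we have $h+2-\ell>n^\eps$, so the approximation distinguishes the two cases. The total time is $O(hM^\alpha)$. If the assumed algorithm is randomized, we repeat each test $O(\log M)$ times and take the majority.
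\end{proof}

\section{Distance Tables in Subquadratic Time}\label{sec:upper}

In this section, we construct distance tables by induction on a level parameter, $j$. The construction has three further parameters. The error will be $\Ot(r)$, the number of ports will be at most $N$, and each edge will be searched $\Ot(F)$ times on average. We always require $r,N,F\ge1$ and $n\le rN$. At level $j$ we can afford $N\le F^j$.

Every level starts by applying \cref{lem:ports}, to obtain $R=\lfloor2rL\rfloor+2$ and a set $Z$ of at most $N$ ports. We put $W=14LR=O(rL^2)$. We then build a skeleton $K$ on $Z$ and apply \cref{lem:table}. Every edge $xy$ that we add to $K$ will have length between $d(x,y)$ and $W$, so only the upper bound on $d_K$ will need proof.

\textbf{Level 1.}
If $N\le F$, we make every port a hub in $G$. This is essentially the simple algorithm from the introduction.

\textbf{Level 2.}
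Suppose that $N\le F^2$. Apply \cref{lem:cover} to $Z$ and $R$. Each graph $G[C_i]$ has diameter at most $W$. Call $C_i$ \emph{light} if $z_i\le F$, and \emph{heavy} otherwise. There are at most $2N/F$ heavy clusters.

For each light cluster, run a BFS in $G[C_i]$ from each of its ports, and join every two of its ports in $K$ by an edge whose length is their distance in $G[C_i]$. This takes $O(F\sum(n_i+m_i))=O(mF)$ time. For each heavy cluster, make one of its ports a hub in $G$. Since $2N/F\le2F$, this also takes $O(mF)$ time.

Let $P$ be a shortest path between two ports $x$ and $y$. If $P$ meets a heavy cluster, then it passes within distance $W$ of a hub $p$, and
\begin{equation}\label{eq:hub}
d_K(x,y)\le d(x,p)+d(p,y)\le d(x,y)+2W.
\end{equation}
Otherwise, each subpath of $P$ between consecutive ports has length at most $R$, and so lies in a cluster, which must be light. Then $K$ has an edge of the same length as that subpath, and $d_K(x,y)=d(x,y)$. Thus $K$ is a $(W,2W)$-skeleton. By \cref{lem:table}, we obtain a table with error $O(rL^3)$, deterministically, in $\Ot(mF+N^2)$ time.

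At higher levels, there are too many heavy clusters to give each one a hub. We give hubs to a random sample of them, and approximate the distances inside all of them recursively. A path that meets a sampled cluster is handled by \eqref{eq:hub}. Any other path meets heavy clusters of small total size, which will bound the sum of their errors. \Cref{alg:level} gives the details. Its running time is described by the recurrence
\[
\tau_2(N)=N^2,\qquad \tau_j(N)=N^2+\frac NF\,\tau_{j-1}\!\left(\frac NF\right).
\]

\begin{algorithm}[hbt]
\caption{$\textsc{Table}_j(G,r,N,F)$, for $j\ge3$}
\label{alg:level}
\begin{algorithmic}[1]
\State Find the ports, the clusters, and the edges for light clusters, as at level 2
\State $N'\gets N/F$
\For{each heavy cluster $C_i$}
  \State $w_i\gets z_i+\lfloor n_i/r\rfloor$ and $r_i\gets rw_i/N'$ \Comment{weight and share of the error}
  \State $(\pi_i,T_i)\gets\textsc{Table}_{j-1}(G[C_i],r_i,N',F)$
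  \For{all distinct $x,y\in C_i\cap Z$}
    \State Add to $K$ an edge $xy$ of length $\min\{W,\,T_i[\pi_i(x),\pi_i(y)]\}$
  \EndFor
\EndFor
\If{there is a heavy cluster}
  \State Draw $\lceil20FL\rceil$ heavy clusters independently, with probabilities proportional to $w_i$
  \State Make one port of each drawn cluster a hub in $G$
\EndIf
\State \Return the table that \cref{lem:table} computes from $K$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Upper bound at level $j$]\label{thm:upper}
Fix an integer $j\ge2$. Let $G$ have $n$ vertices and $m$ edges, and suppose that $F\ge1$ and
\begin{equation}\label{eq:conditions}
F^{j-1}\le N\le F^j,\qquad n\le rN,\qquad r\ge\prod_{t=2}^{j-1}\frac{N}{F^t},
\end{equation}
where an empty product is $1$. Then in $\Ot(mF+\tau_j(N))$ time we can compute a distance table for $G$ that has at most $N$ rows and, with high probability, error $O(rL^{j+1})$. For $j=2$ the algorithm is deterministic.
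\end{theorem}

\begin{proof}
Every factor of the product is at least $1$, so $r\ge1$. The case $j=2$ was proved above. For $j\ge3$ we use \cref{alg:level}. All implied constants depend only on $j$.

\textbf{Inductive step:}
We first check \eqref{eq:conditions} for the recursive calls. Clearly $F^{j-2}\le N'\le F^{j-1}$. A heavy cluster has $z_i>F\ge1$, so it has at least two vertices, and its weight satisfies $w_i\ge n_i/r$ and $w_i\ge F$. The first inequality gives $n_i\le rw_i=r_iN'$. The second gives
\[
r_i\ge\frac{rF^2}{N}\ge\prod_{t=3}^{j-1}\frac N{F^t}=\prod_{t=2}^{j-2}\frac{N'}{F^t}.
\]
Both $W$ and $T_i[\pi_i(x),\pi_i(y)]$ are at least $d_{G[C_i]}(x,y)$, so the edges added for heavy clusters have length at least $d(x,y)$, as required.

\textbf{Sampling:}
For each pair of ports, fix one shortest path between them, independently of the random choices. Define the \emph{load} of such a path to be the total weight of the heavy clusters that it meets. Say that a call \emph{succeeds} if each of its fixed paths with load at least $N'$ meets a drawn cluster.

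By \cref{lem:cover}, the total weight of all heavy clusters is at most $2|Z|+2n/r\le4N$. A path with load at least $N'=N/F$ is therefore met by each draw with probability at least $1/(4F)$. It is missed by all draws with probability at most $e^{-5L}\le n_0^{-5}$. So a call fails with probability at most $n_0^{-3}$. The graphs at depth $t$ of the recursion have at most $2^tn_0$ vertices in total, and hence there are $O(n_0)$ calls. With high probability they all succeed, and we assume this from now on.

\textbf{Error:}
Let $P$ be the fixed path from a port $x$ to a port $y$. If its load is at least $N'$, then it passes within distance $W$ of a hub, and \eqref{eq:hub} holds. Otherwise, summing over the heavy clusters that meet $P$, we have
\begin{equation}\label{eq:shares}
\sum r_i=\frac r{N'}\sum w_i<r.
\end{equation}

The path may enter one cluster many times, so we must take care not to incur that cluster's error too often. Put $x_0=x$. While $x_t\ne y$, let $x_{t+1}$ be the last port of $P$ that is at most $R$ steps beyond $x_t$. Since consecutive ports are at most $R$ apart, $x_{t+1}\ne x_t$. This divides $P$ into segments of length at most $R$. Assign each segment to one cluster that contains it.

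We claim that each cluster is assigned at most $28L$ segments. The starting points of these segments are pairwise within distance $W$. As $P$ is a shortest path, they lie in a subpath of length at most $W=14LR$. By construction, $x_{t+2}$ is more than $R$ steps beyond $x_t$, so a subpath of length $R$ contains at most two of the points $x_t$. The claim follows.

A segment assigned to $C_i$ is a shortest path of $G[C_i]$. If $C_i$ is light, then $K$ joins its ends by an edge of the same length. If $C_i$ is heavy, then by induction $K$ joins them by an edge that is longer by $O(r_iL^j)$. By \eqref{eq:shares},
\[
d_K(x,y)\le d(x,y)+28L\sum O(r_iL^j)=d(x,y)+O(rL^{j+1}).
\]
Hence $K$ is a $(W,O(rL^{j+1}))$-skeleton. \Cref{lem:table} adds a further error of $O(WL)=O(rL^3)$.

\textbf{Running time:}
The light clusters and the hubs take $\Ot(mF)$ time. Copying entries from the tables $T_i$ into $K$ takes $O(\sum z_i^2)=O(N^2)$ time, and \cref{lem:table} takes $\Ot(m+N^2)$ time. There are at most $2N/F$ recursive calls, on graphs with at most $2m$ edges in total. By induction, they take $\Ot(mF+(N/F)\,\tau_{j-1}(N/F))$ time.
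\end{proof}

Under the conditions \eqref{eq:conditions} for $j=3$ and $j=4$, respectively, the recurrence gives
\begin{equation}\label{eq:tau}
\tau_3(N)=N^2+\frac{N^3}{F^3}\le2N^2,\qquad
\tau_4(N)\le N^2+\frac{2N^3}{F^3}\le\frac{3N^3}{F^3}.
\end{equation}

In very dense graphs the term $mF$ dominates. For these graphs we build the skeleton in another way, classifying paths by their vertices of high degree, as Woodruff~\cite{Woo} does for additive spanners.

\begin{theorem}[Upper bound for dense graphs]\label{thm:dense}
For $1\le r\le n$, in $\Ot(m+n^2/r)$ time we can compute a distance table for $G$ that has $\Ot(n/r)$ rows and, with high probability, error $O(rL^2)$.
\end{theorem}
\begin{proof}
Apply \cref{lem:cover} with $Z=\emptyset$ and $R=1$, and let $S$ be the union of BFS trees of the clusters, rooted at their centers. Then $S$ has at most $2n$ edges, and the ends of every edge of $G$ are at distance at most $14L$ in $S$.

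For $0\le i\le L$, form a set $X_i$ by drawing $\lceil15Ln/(2^ir)\rceil$ vertices uniformly and independently. Let $G_i$ consist of $S$, all edges with an endpoint of degree less than $2^{i+1}$, and one edge to $X_i$ from each vertex that has a neighbor in $X_i$. It has $O(\min\{m,2^in\})$ edges. Let $Z$ be the union of the sets $X_i$ and of the ports that \cref{lem:ports} gives for the graphs $G_i$ with parameter $r$. Then $|Z|=\Ot(n/r)$. Build $K$ by making each vertex of $X_i$ a hub in $G_i$, and each vertex of $Z$ a hub in $G_0$. This takes $\Ot(m+n^2/r)$ time.

Fix a shortest path $P$ of $G$ for each pair of vertices $x,y$, and consider a pair that lies in $Z$. If $P$ has fewer than $r$ vertices, then $d_K(x,y)\le d_{G_0}(x,y)\le14Lr$. Otherwise, let $i\ge0$ be the largest integer such that at least $r$ vertices of $P$ have degree at least $2^i$. No vertex has more than three neighbors on a shortest path, so at least $2^ir/3$ vertices have a neighbor on $P$. The set $X_i$ misses them all with probability at most $e^{-5L}$. With high probability this happens for none of the fixed paths, so some vertex of $P$ is adjacent in $G_i$ to a vertex $p\in X_i$.

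An edge of $P$ that is absent from $G_i$ has both ends of degree at least $2^{i+1}$. By the choice of $i$, there are fewer than $r$ such edges. Replacing each by a path in $S$ gives
\[
d_K(x,y)\le d_{G_i}(x,p)+d_{G_i}(p,y)\le d(x,y)+14Lr+2.
\]
So $K$ is a $(\lfloor2rL\rfloor+2,\,14Lr+2)$-skeleton, and \cref{lem:table} completes the proof.
\end{proof}

\section{Applications}

It remains to choose the parameters and derive the results stated in the introduction.

\subsection{Distance Oracles}

A distance table with $N$ rows is a distance oracle of size $O(n+N^2)$ with constant query time.

\begin{theorem}\label{thm:oracle}
Fix $0<\eps<1$. A distance table with error $n^\eps$ and $\Ot(n^{1-\eps})$ rows can be computed within each of the following time bounds:
\begin{enumerate}
\item $\Ot(n^{2-2\eps}+mn^{(1-\eps)/2})$, deterministically;
\item $\Ot(n^{2-2\eps}+mn^{(1-\eps)/3})$, with high probability, if $\eps>1/4$;
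\item $\Ot(m+n^{2-\eps})$, with high probability;
\item $\Ot(n^{g(\eps)})$ if $m=\Ot(n)$, where $g$ is given by \eqref{eq:g}. This holds with high probability, and deterministically if $\eps\le1/3$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $r=n^\eps/(cL^5)$ and $N=n/r$. We choose the constant $c\ge1$ so that the errors in \cref{thm:upper} for $j\le4$, and in \cref{thm:dense}, are at most $n^\eps$. We may assume that $n$ is large, so that $r\ge1$.

The first bound is \cref{thm:upper} with $j=2$ and $F=N^{1/2}$. For the second, take $j=3$ and $F=N^{1/3}$, and use \eqref{eq:tau}. Here \eqref{eq:conditions} requires $r\ge N^{1/3}$, or equivalently $r^4\ge n$, which holds for large $n$ when $\eps>1/4$. The third bound is \cref{thm:dense}.

For the fourth bound there are three cases.
\begin{itemize}
\item If $N\ge n^{2/3}$, take $j=2$ and $F=N^{1/2}$. Then $nF\le N^2$, so the time is $\Ot(N^2)$. This case includes all $\eps\le1/3$.
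\item If $n^{3/5}\le N<n^{2/3}$, take $j=3$ and $F=N^{1/3}$. Then $r=n/N\ge N^{1/2}\ge N/F^2$, so \eqref{eq:conditions} holds. Again $nF\le N^2$, and the time is $\Ot(N^2)$.
\item If $N<n^{3/5}$, take $j=4$ and $F=\max\{N,\,N^3/n\}^{1/4}$. Since $N^3/n\le N^{4/3}$, we have $F^3\le N\le F^4$. Since $F^4\ge N^3/n$, we have $r=n/N\ge N^2/F^5$, so \eqref{eq:conditions} holds. The same inequality gives $N^3/F^3\le nF$. By \eqref{eq:tau}, the time is $\Ot(nF)=\Ot(nN^{1/4}+(nN)^{3/4})$.
\end{itemize}
In every case the time is $\Ot(N^2+(nN)^{3/4}+nN^{1/4})$. As $N=\Ot(n^{1-\eps})$, this is $\Ot(n^{g(\eps)})$.
\end{proof}

\subsection{Graph Diameter}

\begin{theorem}\label{thm:diameter}
Additive $n^\eps$-approximations of the diameter, the radius, and all eccentricities can be computed within each of the time bounds of \cref{thm:oracle}.
\end{theorem}
\begin{proof}
Compute the table and the maximum of each of its rows. The maximum of row $\pi(u)$ lies between $\ecc(u)$ and $\ecc(u)+\lfloor n^\eps\rfloor$, so subtracting $\lfloor n^\eps\rfloor$ gives the required estimate of $\ecc(u)$. The largest and smallest of these estimates approximate the diameter and the radius.
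\end{proof}

Together with \cref{thm:lower,thm:directed}, this gives the exponents for both undirected and directed graphs.

\begin{corollary}
For fixed $0<\eps\le2/5$, an additive $n^\eps$-approximation of the diameter of a sparse undirected graph can be found with high probability in $\Ot(n^{2-2\eps})$ time. No smaller exponent is possible unless the exact diameter of an $m$-edge graph can be found in $O(m^{2-\delta})$ time for some $\delta>0$. For sparse directed graphs and fixed $0<\eps<1$, the known exponent $2-\eps$ is optimal unless the All-Nodes $k$-Cycle Hypothesis fails.
\end{corollary}

\subsection{Pseudoperipheral Vertices}

The method of George and Liu needs few searches if it starts from a vertex whose eccentricity is close to the diameter. We can now find such a vertex quickly.

\begin{theorem}
A pseudoperipheral vertex of a graph with $n$ vertices and $m$ edges can be found deterministically in $\Ot(mn^{1/3})$ time.
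\end{theorem}
\begin{proof}
Apply \cref{thm:diameter} with $\eps=1/3$ and the first bound of \cref{thm:oracle}. This takes $\Ot(n^{4/3}+mn^{1/3})=\Ot(mn^{1/3})$ time. A vertex $u$ with the largest estimate has $\ecc(u)\ge D-n^{1/3}$, where $D$ is the diameter.

Using two searches, find a vertex $v$ farthest from $u$, and compute $\ecc(v)$. We have $\ecc(v)\ge d(u,v)=\ecc(u)$. If equality holds, then $u$ is pseudoperipheral. Otherwise, replace $u$ by $v$ and repeat. Each replacement increases $\ecc(u)$ by at least one, so there are at most $n^{1/3}$ replacements.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADLV} A.~Abboud, M.~Dalirrooyfard, R.~Li, and V.~Vassilevska Williams. On diameter approximation in directed graphs. In \textit{Proc. ESA}, 2023. arXiv:2307.07583.

\bibitem{ACIM} D.~Aingworth, C.~Chekuri, P.~Indyk, and R.~Motwani. Fast estimation of diameter and shortest paths (without matrix multiplication). \textit{SIAM J. Comput.}, 28(4):1167--1181, 1999.

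\bibitem{Awe} B.~Awerbuch. Complexity of network synchronization. \textit{J. ACM}, 32(4):804--823, 1985.

\bibitem{AP} B.~Awerbuch and D.~Peleg. Sparse partitions. In \textit{Proc. FOCS}, 1990.

\bibitem{BRSVW} A.~Backurs, L.~Roditty, G.~Segal, V.~Vassilevska Williams, and N.~Wein. Towards tight approximation bounds for graph diameter and eccentricities. In \textit{Proc. STOC}, 2018. arXiv:1808.08494.

\bibitem{BV} G.~Bodwin and V.~Vassilevska Williams. Better distance preservers and additive spanners. In \textit{Proc. SODA}, 2016.

\bibitem{CGR} M.~Cairo, R.~Grossi, and R.~Rizzi. New bounds for approximating extremal distances in undirected graphs. In \textit{Proc. SODA}, 2016.

\bibitem{CLRSTV} S.~Chechik, D.~H. Larkin, L.~Roditty, G.~Schoenebeck, R.~E. Tarjan, and V.~Vassilevska Williams. Better approximation algorithms for the graph diameter. In \textit{Proc. SODA}, 2014.

\bibitem{Coh} E.~Cohen. Fast algorithms for constructing $t$-spanners and paths with stretch $t$. \textit{SIAM J. Comput.}, 28(1), 1998.

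\bibitem{CZ} E.~Cohen and U.~Zwick. All-pairs small-stretch paths. \textit{J. Algorithms}, 38(2), 2001.

\bibitem{DLV} M.~Dalirrooyfard, R.~Li, and V.~Vassilevska Williams. Hardness of approximate diameter: Now for undirected graphs. In \textit{Proc. FOCS}, 2021. arXiv:2106.06026.

\bibitem{DHZ} D.~Dor, S.~Halperin, and U.~Zwick. All-pairs almost shortest paths. \textit{SIAM J. Comput.}, 29(5), 2000.

\bibitem{EGN} M.~Elkin, Y.~Gitlitz, and O.~Neiman. Almost shortest paths with near-additive error in weighted graphs. arXiv:1907.11422.

\bibitem{GL} A.~George and J.~W.~H. Liu. An implementation of a pseudoperipheral node finder. \textit{ACM Trans. Math. Softw.}, 5(3), 1979.

\bibitem{Hop} G.~Hoppenworth. Simple linear-size additive emulators. In \textit{Proc. SOSA}, 2024.

\bibitem{JKSV} C.~Jin, Y.~Kirkpatrick, M.~Stawarz, and V.~Vassilevska Williams. Improved additive approximation algorithms for APSP. arXiv:2511.04775, 2025.

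\bibitem{KRQV} Y.~Kirkpatrick, L.~Roditty, R.~Qi, and V.~Vassilevska Williams. New diameter approximations via distance oracle techniques. In \textit{Proc. ICALP}, 2026. arXiv:2604.27142.

\bibitem{ETH} OpenAI. The Exponential Time Hypothesis is false. Preprint, October 2026. \url{https://github.com/openai/math}.

\bibitem{Pac} J.~K. Pachl. Finding pseudoperipheral nodes in graphs. \textit{J. Comput. Syst. Sci.}, 29(1), 1984.

\bibitem{RV} L.~Roditty and V.~Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. In \textit{Proc. STOC}, 2013.

\bibitem{SY} B.~Saha and C.~Ye. Faster approximate all pairs shortest paths. In \textit{Proc. SODA}, 2024. arXiv:2309.13225.

\bibitem{TZ} Z.~Tan and T.~Zhang. Almost-optimal sublinear additive spanners. In \textit{Proc. STOC}, 2023.

\bibitem{UY} J.~D. Ullman and M.~Yannakakis. High-probability parallel transitive-closure algorithms. \textit{SIAM J. Comput.}, 20(1), 1991.

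\bibitem{Woo} D.~P. Woodruff. Additive spanners in nearly quadratic time. In \textit{Proc. ICALP}, 2010.

\end{thebibliography}
\end{document}
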